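\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\preg}{\pi_1^{\rm reg}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On fundamental groups and minimal log discrepancies]
{On fundamental groups and divisors near the minimal log discrepancy}
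\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, Secondary 14B05, 14M25.}

\begin{abstract}
We settle Moraga's boundedness conjecture for the regional fundamental group of klt singularities. It holds in dimension at most two and fails in every higher dimension, already for quotient singularities. We propose to bound instead the centralizer of the loop around a divisor computing the minimal log discrepancy. This still bounds Cartier indices. We prove the corrected statement for surfaces, and for finite quotients of toric singularities, of complete intersections with a bounded threshold, and of a fixed klt singularity. In these classes the original conjecture holds when the minimal log discrepancy is at most one, and the value one is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal surface singularity with simply connected link is smooth, by a theorem of Mumford~\cite{Mum61}. For klt singularities of any dimension, the topology is still strongly restricted. Xu proved that the local \'etale fundamental group is finite~\cite{Xu14}, and Braun proved that the regional fundamental group is finite~\cite{Bra21}. By~\cite{BFMS22}, the latter has an abelian subgroup whose index is bounded in terms of the dimension.

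The minimal log discrepancy is expected to control part of this group. Shokurov's index conjecture predicts that it bounds the Cartier index of the canonical divisor. Ambro proved this for toric singularities~\cite{Amb09}, and Nakamura and Shibata proved it for quotient singularities~\cite{NS25}. The same authors found counterexamples which are not klt~\cite{NS26}.

In~\cite{Mor21}, Moraga proposed a bound for the whole group. Let $n$ and $N$ be positive integers, let $\epsilon>0$, and let $0<\delta<1$. We say that an $n$-dimensional klt singularity $(X,\Delta;x)$ has \emph{type} $(n,N,\epsilon,\delta)$ if
\[
m:=\mld(X,\Delta;x)>\epsilon
\]
and at most $N$ prime divisors over $X$ with center $x$ have log discrepancy less than $m+\delta$.

\begin{introconj}[{\cite[Conjecture 1]{Mor21}}]\label{conj:old}
The order of $\preg(X,\Delta;x)$ is bounded in terms of the type of $(X,\Delta;x)$.
\end{introconj}

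Our first theorem decides this conjecture in each dimension.

\begin{introthm}\label{thm:main}
Conjecture~\ref{conj:old} holds in dimension $n$ if and only if $n\leq 2$. In each of the following cases, there are singularities with exactly two divisors over $x$ of log discrepancy less than $m+\delta$ and with arbitrarily large regional fundamental group:
\begin{enumerate}
\item quotient singularities of any dimension $n\geq 3$, with $\Delta=0$ and $m=n/2$, where $\delta=1/2$ if $n=3$ and $\delta$ is arbitrary if $n\geq 4$;
\item isolated terminal $4$-fold singularities, with $\Delta=0$, $m=3/2$ and $\delta=1/2$;
\item $3$-fold pairs with any given rational $m\in(1,3/2]$ and $\delta=m-1$.
\end{enumerate}
\end{introthm}

In~\cite[Theorem 1]{Mor21}, the conjecture is stated to hold for quotient singularities, toric singularities, isolated $3$-fold singularities with $\delta>1-\epsilon$, and exceptional singularities. Thus the first of these four assertions is incorrect; see Remark~\ref{rem:gap}. Moreover, the third does not extend to dimension four.

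The groups in our examples are binary dihedral, and the minimal log discrepancy is computed by elements that invert the large cyclic subgroup. This suggests a correction. A loop around a divisor $E$ over $x$ gives an element $g_E$ of $\preg(X,\Delta;x)$, well defined up to conjugation.

\begin{introconj}\label{conj:new}
If $E$ computes the minimal log discrepancy, then the order of the centralizer of $g_E$ is bounded in terms of the type of $(X,\Delta;x)$.
\end{introconj}

In a finite group $G$, the conjugacy class of $g$ lies in $g[G,G]$, so $|G^{\rm ab}|\leq |C_G(g)|$. Hence Conjecture~\ref{conj:new} bounds the Cartier index at $x$ of every $\qq$-Cartier Weil divisor.

In our second theorem, we write $(X,\Delta;x)=(Z,\Delta_Z;z)/G$ when the finite group $G$ acts faithfully on $Z$ and fixes $z$, the quotient is $X$, and $K_Z+\Delta_Z$ is the pull-back of $K_X+\Delta$, with $\Delta_Z\geq0$. The main case is that of the universal cover, where $G=\preg(X,\Delta;x)$. We denote the Jacobian ideal of $Z$ by $\fj$.

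\begin{introthm}\label{thm:positive}
Let $(X,\Delta;x)=(Z,\Delta_Z;z)/G$ have type $(n,N,\epsilon,\delta)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $(Z,\Delta_Z)$ is an affine toric pair with fixed point $z$, and $G$ normalizes the torus;
\item[(b)] $Z$ is closed in $\af^e$, the point $z$ is the origin, and $G$ acts linearly;
\item[(c)] $Z$ is a local complete intersection, and
\[
\ord_F(\fj)+\ord_F(\Delta_Z)\leq M\,a_F(Z,\Delta_Z)
\]
for every divisor $F$ with center $z$;
\item[(d)] $Z$ is a smooth surface.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item If $E$ computes the minimal log discrepancy, then
\[
|C_G(g_E)|\leq C\,N(1+\epsilon^{-1}).
\]
The constant $C$ depends only on $n$ and $\delta$, together with the embedded pair $(Z,\Delta_Z)$ in case {\rm (b)} and the number $M$ in case {\rm (c)}.
\item If $m\leq 1$, then $|G|$ is bounded in terms of the same data, $N$, and $\epsilon$.
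\end{enumerate}
\end{introthm}

Quotient singularities fall under (c) with $M=0$. For them, Conjecture~\ref{conj:new} is true, and so is Conjecture~\ref{conj:old} when $m\leq 1$. Case (a) contains the toric case of~\cite[Theorem 1]{Mor21}, now with a bound linear in $N$ and in $\epsilon^{-1}$. This growth is optimal by Example~\ref{ex:linear}. The pairs in Theorem~\ref{thm:main}(3) belong to class (a), so the value $1$ in statement (2) is optimal too.

We do not prove Conjecture~\ref{conj:new} in general. In particular, every klt complete intersection pair satisfies (c) for some $M$, but we do not know how to make $C$ independent of $M$.

The motivation in~\cite{Mor21} was the termination of flips. Theorems 2 and 3 of that article assume Conjecture~\ref{conj:old}, so they are vacuous in dimension at least three. However, their proofs use it only to bound a Cartier index, and Conjecture~\ref{conj:new} gives such a bound. Unconditional proofs have recently been announced for termination with scaling for klt pairs~\cite{HW26}, for termination in dimension four~\cite{OAI26}, and for the upper bound on minimal log discrepancies~\cite{Lan26}. We use none of these results.

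We close with the idea of the proof. Every $g\in G$ has an age $a(g)$, as in the McKay correspondence~\cite{IR96,DL02}. We show that a definite proportion of the elements of an abelian subgroup containing $g$ have age not much larger than $a(g)$. On the other hand, few conjugacy classes have age close to $m$. The passage to an abelian subgroup by Jordan's theorem is in the spirit of~\cite{NS25}. For complete intersections we use twisted arcs, as in~\cite{NS22}. The main step is a degeneration of arcs, Lemma~\ref{lem:push}, which changes $g$ without requiring a torus action on $Z$.

\section{Preliminaries}

In this section, we collect the tools for the proof: twisted valuations, torus actions, twisted arcs, and a lemma on lattices. We work over $\cc$, and boundaries have rational coefficients. The group $\preg(X,\Delta;x)$ is the orbifold fundamental group of the germ for the largest boundary with standard coefficients below $\Delta$. We use Jordan's theorem in the following form: a finite subgroup of $GL_e$ has a normal abelian subgroup of index at most a constant $J(e)$.

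\subsection{Twisted valuations}

A \emph{valuation} of a function field $K$ will mean $v=t\ord_F$, where $t\in\qq_{\geq0}$ and $F$ is a prime divisor on a smooth model. This class is stable under restriction and finite extension. It is also stable under the \emph{Gauss extensions} to $K(s)$, given by $v(\sum a_is^i)=\min_i(v(a_i)+ik)$ with $k\in\qq$.

For a rational differential form $\alpha$, we define $v(\alpha)$ to be $t$ times the order along $F$ of $\alpha$ as a section of $\Omega^\bullet(\log F)$. We do the same for pluricanonical forms. If a transcendence basis $f_1,\dots,f_n$ has algebraically independent initial forms, then the $d\log f_i$ are a basis of $\Omega^1(\log F)$ at the generic point of $F$. We obtain the following rules:
\begin{itemize}
\item $v(d\log f)\geq0$ and $v(\alpha\wedge\beta)\geq v(\alpha)+v(\beta)$;
\item $v(\alpha)$ does not change when $v$ is extended to a larger function field;
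\item for a Gauss extension and a form $\alpha$ of $K$, we have $v(\alpha\wedge d\log s)=v(\alpha)$.
\end{itemize}
If $\omega$ generates $\mathcal O(q(K_Z+\Delta_Z))$ at the center of $v$, then the log discrepancy of $v$ is $A(v):=v(\omega)/q$. We write $A_Z(v)$ for the log discrepancy without boundary.

\begin{definition}
Let $g$ be an automorphism of finite order of $K$. A valuation $v$ is \emph{$g$-twisted} if $v(f)\equiv\beta \pmod{\zz}$ whenever $f\neq0$ and $g^*f=e^{2\pi i\beta}f$.
\end{definition}

Equivalently, for every $f\neq 0$, the function $g^*f/f$ is a unit with residue $e^{2\pi i v(f)}$. To see this, decompose $f$ into eigenfunctions, and note that their values are distinct. It follows that $v$ is $g$-invariant and that $lv$ is $g^l$-twisted. It also follows that $v$ is twisted for at most one element of a finite group.

Let $(X,\Delta;x)=(Z,\Delta_Z;z)/G$, and let $E$ be a divisor with center $x$. An extension of $\ord_E$ to $Z$ is twisted for a generator $g_E$ of its inertia group. This is the element $g_E$ of the introduction. For $g\in G$, we set
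\[
a(g):=\inf\{A(v)\mid v \text{ is $g$-twisted with center } z\}.
\]

\begin{lemma}\label{lem:count}
We have $a(g)\geq m$ for all $g$, with equality if $g=g_E$ and $E$ computes $m$. If $(X,\Delta;x)$ has type $(n,N,\epsilon,\delta)$, then at most $N(1+\epsilon^{-1})$ conjugacy classes satisfy $a(g)<m+\delta$.
\end{lemma}

\begin{proof}
A $g$-twisted valuation $v$ with center $z$ is integral on invariant functions. So it restricts to $l\ord_E$ on $X$, with $l$ a positive integer, and $A(v)=l\,a_E(X,\Delta)$. The pair $(E,l)$ determines $v$ up to $G$, and hence the conjugacy class of $g$. If $A(v)<m+\delta$, there are at most $N$ choices for $E$, and $l<1+\epsilon^{-1}$.
\end{proof}

\subsection{Torus actions}

For a torus $T$ with cocharacter lattice $N_T$, we write $\exp\colon N_T\otimes\qq\to T$ for the exponential map with kernel $N_T$. If $T$ acts on a variety and $\xi\in N_T\otimes\qq$, we set
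\[
v_\xi\Big(\sum_\mu f_\mu\Big):=\min_\mu\big(v(f_\mu)+\langle\mu,\xi\rangle\big),
\]
where the $f_\mu$ are rational eigenfunctions of distinct weights $\mu$. This is the usual twist of a valuation (cf.~\cite{Li22}).

\begin{lemma}\label{lem:torus}
Let $T$ act faithfully on a variety $W$. Let $g$ be an automorphism of finite order normalizing $T$, and let $\ell$ be the rank of $g-1$ on $N_T$. Let $v$ be $g$-twisted, and let $\omega\neq 0$ be a rational $q$-canonical form which is a $T$-eigenvector of weight $q\lambda$. Then $v_\xi$ is a valuation, and
\[
\frac{v_\xi(\omega)}{q}\leq \frac{v(\omega)}{q}+\lambda(\xi)-\frac{\ell}{2}.
\]
If $\ell=0$, then $v_\xi$ is $g\exp(\xi)$-twisted.
\end{lemma}

\begin{proof}
Write $\cc(W)=K(\chi_1,\dots,\chi_d)$, where $K=\cc(W)^T$ and the weights of the eigenfunctions $\chi_i$ form a basis of the character lattice. Then $v_\xi$ is an iterated Gauss extension of $v|_K$. Choose a non-zero top form $\omega_K$ of $K$, and set
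\[
\Omega=\omega_K\wedge d\log\chi_1\wedge\dots\wedge d\log\chi_d.
\]
We have $\omega=\phi\,\Omega^{q}$ for an eigenfunction $\phi$ of weight $q\lambda$, and $v_\xi(\Omega)=v(\omega_K)$. So it suffices to show that $v(\Omega)\geq v(\omega_K)+\ell/2$.

The $\cc$-span of the forms $d\log (g^{j})^*\chi_i$ is $g$-stable. Contraction with the Lie algebra of $T$ maps it equivariantly onto $(N_T\otimes\cc)^*$. Choose $g$-eigenforms $\alpha_1,\dots,\alpha_d$ in this span which map to a basis, with eigenvalues $e^{2\pi i\beta_j}$, where $0\leq\beta_j<1$. Up to a constant, $\Omega=\omega_K\wedge\alpha_1\wedge\dots\wedge\alpha_d$.

We have $v(\alpha_j)\geq0$. Expanding $\alpha_j$ in a $g$-invariant logarithmic basis shows that $v(\alpha_j)\equiv\beta_j\pmod\zz$. Thus $v(\alpha_j)\geq\beta_j$. The eigenvalues of an integral matrix are stable under complex conjugation, so $\sum\beta_j=\ell/2$. This proves the inequality.

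If $\ell=0$, then $g$ commutes with $T$. The last assertion can then be checked on common eigenfunctions, where it is clear.
\end{proof}

For a finite diagonal group $H\subset GL_e$, we set $\Lambda_H:=\{\xi\in\qq^e\mid \exp(\xi)\in H\}$. Thus $\Lambda_H/\zz^e\simeq H$.

\begin{lemma}\label{lem:hull}
Let $H\subset GL_e$ be a finite diagonal group and let $d\geq1$. There is a diagonal torus $T_d(H)$ with the following properties:
\begin{enumerate}
\item it is normalized by the normalizer of $H$;
\item the index of $H\cap T_d(H)$ in $H$ is bounded in terms of $e$ and $d$;
\item it preserves every $H$-stable space of polynomials of degree at most $d$;
\item its Lie algebra contains every $\xi\in\Lambda_H$ with $\max_j|\xi_j|<1/(2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the group of linear maps which act by a scalar on each $H$-eigenspace of the polynomials of degree at most $d$. Let $T_d(H)$ be its identity component. Then (1) and (3) are clear. The group $S$ contains $H$, and it is cut out in the diagonal torus by equations $x^a=x^b$ with $|a|,|b|\leq d$. There are finitely many such groups, which gives (2). In (4), each $\langle a-b,\xi\rangle$ is an integer of absolute value less than one.
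\end{proof}

\subsection{Twisted arcs}

In this subsection, $H\subset GL_e$ is a finite diagonal group, and $f_1,\dots,f_s\in\cc[[x_1,\dots,x_e]]$ are non-zero $H$-eigenfunctions without constant term. Valuations centered at the origin extend to power series. So the results below apply at any smooth point with $H$-eigencoordinates.

For $p\in\Lambda_H$ with positive entries and $k\in\rr_{\geq0}^s$, we set
\[
C(p,k):=\{y\in\cc[[t]]^e\mid \ord_t f_i(t^{p_1}y_1,\dots,t^{p_e}y_e)\geq k_i\text{ for all }i\}.
\]
This is the preimage of a closed subset of a jet space. Rescaling $t$ induces an action of $\mathbb G_m$ on it with positive weights. Hence every irreducible component contains $y=0$. We write $dx=dx_1\wedge\dots\wedge dx_e$.

\begin{lemma}\label{lem:ELM}
The number $\sum p_j+\codim C(p,k)$ is the minimum of $w(dx)$ over all $\exp(p)$-twisted valuations $w$ with $w(x_j)\geq p_j$ and $w(f_i)\geq k_i$ for all $i$ and $j$.
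\end{lemma}

\begin{proof}
Monomials $x^a$ of $f_i$ with $\langle a,p\rangle\geq k_i$ affect neither side. So we may assume that the $f_i$ are polynomials. Put $x_j=t^{p_j}y_j$. Then $f_i=t^{b_i}F_i(t,y)$, with $F_i$ a polynomial.

Consider the arcs on $\af^{1+e}_{t,y}$ along which $t$ has order $1$ and each $F_i$ has order at least $k_i-b_i$. After reparametrization, we see that they have codimension $1+\codim C(p,k)$. By the description of contact loci in~\cite{ELM04}, this codimension is the minimum of $u(dt\wedge dy)$ over the integer-valued valuations $u$ with
\[
u(t)=1,\qquad u(y_j)\geq0,\qquad u(F_i)\geq k_i-b_i.
\]
Extend such a $u$ to a root of $t$, and let $w$ be the restriction to $\cc(x)$. If $f\in\cc[x]$ has eigenvalue $e^{2\pi i\beta}$ under $\exp(p)$, then $t^{-\beta}f\in\cc(t,y)$. So $w$ is $\exp(p)$-twisted. Moreover,
\[
\sum p_j+u(dt\wedge dy)-1=u(d\log t\wedge dx)\geq w(dx).
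\]
Conversely, given $w$, take its Gauss extension to a root of $t$ with $u(t)=1$. It is integer-valued on $\cc(t,y)$, and it gives equality.
\end{proof}

\begin{lemma}\label{lem:push}
Let $g\in H$, let $w$ be a $g$-twisted valuation centered at the origin, and put $p_j=w(x_j)$. Let $0\leq\kappa<1$, and let $\xi\in\Lambda_H$ satisfy $\xi_j\geq-\kappa p_j$ for all $j$. Let $K_1,\dots,K_s$ be non-negative integers. Then there is a $g\exp(\xi)$-twisted valuation $w'$ centered at the origin such that
\[
w'(f_i)\geq(1-\kappa)w(f_i)+K_i\quad\text{and}\quad w'(dx)\leq w(dx)+\sum\xi_j+\sum K_i.
\]
\end{lemma}

\begin{proof}
Put $k_i=w(f_i)$. Raising one order of contact by $1$ adds at most one equation, and this equation vanishes at $y=0$. So it raises the codimension by at most $1$. By Lemma~\ref{lem:ELM}, it is therefore enough to prove that
\[
\codim C(p+\xi,(1-\kappa)k)\leq\codim C(p,k).
\]
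A monomial with $\langle a,p\rangle\geq k_i$ has $\langle a,p+\xi\rangle\geq(1-\kappa)k_i$. We discard all such monomials, and any $f_i$ that becomes zero. Write $f_i=\sum c_ax^a$, and let $d_i$ be the minimum of $\langle a,\xi\rangle$ over its monomials. Then $d_i\geq-\kappa k_i$. Since $f_i$ is an eigenfunction of $\exp(\xi)$, the numbers $\langle a,\xi\rangle-d_i$ are non-negative integers. For $\tau\in\af^1$, let $C_\tau$ be defined by the conditions
\[
\ord_t\sum_a c_a\,t^{\langle a,p\rangle}(t+\tau)^{\langle a,\xi\rangle-d_i}\,y(t)^a\geq k_i\quad\text{for all }i.
\]
These sets are the fibers of a closed subset of the product of $\af^1$ with a jet space, and each contains $y=0$.

If $\tau\neq0$, then $t+\tau$ is a unit and has roots in $\cc[[t]]$. The linear automorphism $y_j\mapsto(t+\tau)^{\xi_j}y_j$ identifies $C_\tau$ with $C(p,k)$. So the codimension of $C_\tau$ at $y=0$ is $\codim C(p,k)$. By the semicontinuity of fiber dimension, $\codim C_0\leq\codim C(p,k)$. Finally, the conditions defining $C_0$ say that $\ord_tf_i(t^{p+\xi}y)\geq k_i+d_i$. Hence $C_0\subset C(p+\xi,(1-\kappa)k)$.
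\end{proof}

\subsection{A lemma on lattices}

The next lemma is a variant of the argument that bounds the volume of a lattice polytope by its number of interior lattice points~\cite{Hen83,Pik01}.

\begin{lemma}\label{lem:lattice}
Given positive integers $e,k$ and $\kappa\in(0,1)$, there is $\theta>0$ with the following property. Let $\Lambda_0\subset\Lambda$ be lattices of the same rank $d\leq e$. Let $\nu_1,\dots,\nu_e\in\Lambda$, where $\nu_1,\dots,\nu_d$ are linearly independent and lie in $\Lambda_0$. Let $p_1,\dots,p_e>0$ satisfy $k\sum p_j\nu_j\in\Lambda$. Then at least $\theta[\Lambda:\Lambda_0]$ classes of $\Lambda/\Lambda_0$ contain a vector $\sum\xi_j\nu_j$ with
\begin{equation}\label{eq:box}
|\xi_j|\leq\kappa\quad\text{and}\quad\xi_j\geq-\kappa p_j\quad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Choose reciprocals of integers $\eta_e,\dots,\eta_0$, in this order, with
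\[
\eta_e\leq\frac{\kappa}{e+1},\qquad \tau_j:=\frac{\eta_j^{e+1}}{2k},\qquad \eta_{j-1}\leq\frac{\kappa\tau_j}{e+1}.
\]
We claim that the box~\eqref{eq:box} contains a cube $\xi^0+[-\eta_0,\eta_0]^e$ with $\xi^0\in k\zz p+\zz^e$. To prove the claim, we may assume that $p_1\leq\dots\leq p_e$.

If $p_j\geq\tau_j$, set $\xi^{(j)}=0$. Otherwise, put $k_j=k\lceil\tau_j/p_j\rceil$, so that $\tau_j\leq k_jp_j\leq2k\tau_j$. By Dirichlet's theorem, there is an integer $1\leq l\leq\eta_j^{-e}$ such that $lk_jp$ is congruent modulo $\zz^e$ to a vector $\xi^{(j)}\in[-\eta_j,\eta_j]^e$. For $i\leq j$ we have $0<lk_jp_i\leq\eta_j$, so we can take $\xi^{(j)}_i=lk_jp_i$. In particular, $\xi_j^{(j)}\geq\tau_j$.

Let $\xi^0=\sum_j\xi^{(j)}$, and let $\xi$ lie in the cube. Then $|\xi_i|\leq\kappa$, and
\[
\xi_i\geq\xi^{(i)}_i-(\eta_0+\dots+\eta_{i-1})\geq\xi_i^{(i)}-\kappa\tau_i.
\]
The right side is at least $-\kappa p_i$ if $p_i\geq\tau_i$, and it is positive otherwise. This proves the claim.

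Now represent each class of $\Lambda/\Lambda_0$ by a point of $\sum_{j\leq d}[0,1)\nu_j$. Divide this parallelepiped into $\eta_0^{-d}$ equal cells. One cell contains at least $\eta_0^e[\Lambda:\Lambda_0]$ representatives. Subtract one of them from all of them, and add $\sum\xi^0_j\nu_j\in\Lambda$. This proves the lemma with $\theta=\eta_0^e$.
\end{proof}

\section{Boundedness of the centralizer}\label{sec:cent}

In this section, we prove Theorem~\ref{thm:positive}(1). A quantity is called \emph{bounded} if it is bounded in terms of the data on which $C$ may depend. In each of the four cases, we show that $G$ embeds in $GL_e$ with $e$ bounded, and that the following holds for some $\theta>0$ depending only on these data.
\begin{itemize}
\item[$(*)$] Let $H\subset G$ be abelian, let $g\in H$, and let $v$ be a $g$-twisted valuation with center $z$ and $A(v)<m+1$. Then at least $\theta|H|$ elements $h\in H$ satisfy $a(h)\leq A(v)+\delta/2$.
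\end{itemize}

\begin{proposition}
Property $(*)$ holds in case {\rm (a)}.
\end{proposition}

\begin{proof}
Let $T$ be the torus and $\sigma$ the cone of $Z$. An automorphism of $Z$ commuting with $T$ lies in $T$. Hence $G/(G\cap T)$ is a finite subgroup of $GL_n(\zz)$, and there are finitely many of these up to conjugation. Inducing a faithful representation of $G\cap T$ embeds $G$ in $GL_e$ with $e$ bounded.

Let $T_0$ be the identity component of the centralizer of $g$ in $T$, and let $H_0=H\cap T_0$. There is a bounded integer $k$ divisible by $[H:H_0]$ and by the order of $g$ on $N_T$. Put $\Lambda_0=N_{T_0}$, and let $\Lambda\subset\Lambda_0\otimes\qq$ be the preimage of $H_0$ under $\exp$.

The values of $v$ on characters define a $g$-invariant vector $u$ in the interior of $\sigma$. Since $kv$ is $g^k$-twisted and $g^k\in H_0$, we have $ku\in\Lambda$. Let $\lambda$ be the linear function which computes the log discrepancies of toric valuations. It is at most $1$ on the primitive generators of $\sigma$.

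The cone $\sigma\cap(\Lambda_0\otimes\rr)$ is generated by the sums of the $g$-orbits of these generators. Each such sum $\nu$ lies in $\Lambda_0$ and satisfies $0<\lambda(\nu)\leq k$. Choose a basis of $\Lambda_0\otimes\rr$ among them, subtract a small multiple of its sum from $u$, and apply Carath\'eodory's theorem. We obtain $u=\sum p_j\nu_j$ with at most $2n$ terms and all $p_j>0$, where the first terms form a basis.

Let $\xi=\sum\xi_j\nu_j\in\Lambda$ satisfy~\eqref{eq:box} with $\kappa=\delta/(4nk)$. Then $u+\xi\in(1-\kappa)u+\sigma$, so $v_\xi$, formed with respect to $T_0$, has center $z$. By Lemma~\ref{lem:torus},
\[
a(g\exp(\xi))\leq A(v)+\lambda(\xi)\leq A(v)+\delta/2.
\]
Lemma~\ref{lem:lattice} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:linear}
Property $(*)$ holds in case {\rm (b)}.
\end{proposition}

\begin{proof}
We may assume that $Z$ spans $\af^e$. Choose $d$ such that $Z$, and each union of the components of $\Delta_Z$ with a given coefficient, are cut out by equations of degree at most $d$. Diagonalize $H$. By Lemma~\ref{lem:hull}, the torus $T=T_d(H)$ acts on $(Z,\Delta_Z)$.

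Fix $q$ with $q(K_Z+\Delta_Z)$ Cartier. The linear stabilizer $\Gamma$ of the pair acts by a character $q\lambda$ on the fiber of this line bundle at $z$. Conjugating $T$ into a fixed maximal torus of $\Gamma$, we see that $|\lambda(\xi)|\leq L\max_j|\xi_j|$ on the Lie algebra of $T$, with $L$ depending only on the embedded pair.

Take $\kappa<1/(2d)$ with $L\kappa\leq\delta/2$, and let $p=(v(x_j))\in\Lambda_H$. If $\xi\in\Lambda_H$ satisfies~\eqref{eq:box}, then $\xi$ lies in the Lie algebra of $T$, and $v_\xi$ has center $z$. By Lemma~\ref{lem:torus}, $a(g\exp(\xi))\leq A(v)+\delta/2$. We conclude by Lemma~\ref{lem:lattice}, applied to the standard basis.
\end{proof}

\begin{proposition}\label{prop:lci}
Property $(*)$ holds in case {\rm (c)}.
\end{proposition}

\begin{proof}
We proceed in four steps.

\smallskip
\textit{Step 1: The ambient space and the boundary.}
Embed $Z$ equivariantly, near $z$, in a smooth variety $V$ whose dimension $e$ is the embedding dimension of $Z$ at $z$. Choose coordinates $x_1,\dots,x_e$ at $z$ and equations $f_1,\dots,f_c$ of $Z$, where $c=e-n$, so that both span $G$-stable spaces. In particular, $G\subset GL_e$. When an abelian subgroup is given, we use eigenbases of these spaces.

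We use the following theorem of Ein and Musta\c{t}\u{a}~\cite{EM04}. If $D$ is a normal Cartier divisor on a normal local complete intersection $Y$, then $\mld(Y,D+B;z)=\mld(D,B|_D;z)$ for every effective combination $B$ of subschemes not containing $D$. We apply it $c$ times; the partial intersections are normal near $z$ because $Z$ is. The $f_i$ have multiplicity at least two, so $0<\mld(Z;z)\leq e-2c$. Thus $e\leq2n$ and $m\leq n$.

For a positive integer $q$, let $\fb$ be the multiplier ideal $\mathcal J(Z,q\Delta_Z)$, and put $A'(u)=A_Z(u)-u(\fb)/q$. For every valuation $u$ with center $z$,
\[
q\,u(\Delta_Z)-A_Z(u)\leq u(\fb)\leq q\,u(\Delta_Z)+u(\fj).
\]
The first inequality follows from the definition of $\fb$. The second follows from Takagi's subadditivity formula~\cite{Tak06}, which gives $\fj^{\,l-1}\mathcal J(Z,lq\Delta_Z)\subset\fb^l$, by taking $l$ with $lq\Delta_Z$ Cartier. The hypothesis in (c) now yields
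\begin{equation}\label{eq:approx}
|A'(u)-A(u)|\leq\frac{M+1}{q}A(u).
\end{equation}
We fix a bounded $q$ with $(M+1)/q\leq\delta/(16(n+1))$.

On $V$, we write $\fb$ for the preimage of $\fb$, and $\fj$ for the ideal of maximal minors of $\partial f/\partial x$. By~\eqref{eq:approx}, there is $\eta>0$ such that $A'(u)\geq\eta\,u(\fj)$ for all $u$ with center $z$. By the theorem of Ein and Musta\c{t}\u{a}, every valuation $w$ on $V$ with center $z$ satisfies
\begin{equation}\label{eq:adj}
w(dx)-\sum w(f_i)-w(\fb)/q\geq\eta\,w(\fj).
\end{equation}

\smallskip
\textit{Step 2: Hensel's lemma.}
Split $x=(x',x'')$, where $x''$ consists of $c$ variables, and let $J=\det(\partial f/\partial x'')$. If $J\neq0$ on $Z$, then $dx'/J$ generates $\omega_Z$ at $z$. Also, $J\,dx=\pm dx'\wedge df_1\wedge\dots\wedge df_c$ on $V$.

Let $(L,u)$ be a complete valued field over $\cc$. Let $\gamma\in L^e$ have entries of positive value, and let $s\in L^c$. Suppose that $u(f(\gamma)-s)\geq K>2u(J(\gamma))$. By Hensel's lemma, there is a unique $\tilde\gamma\in L^e$ with
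\[
x'(\tilde\gamma)=x'(\gamma),\qquad f(\tilde\gamma)=s,\qquad u(\tilde\gamma-\gamma)\geq K-u(J(\gamma)).
\]
In particular, $u(J(\tilde\gamma))=u(J(\gamma))$. Suppose that a finite order element acts isometrically on $L$, and acts on $\gamma$ and $s$ with its eigenvalues on $x$ and $f$. By uniqueness, it acts on $\tilde\gamma$ as it does on $\gamma$.

\smallskip
\textit{Step 3: From $Z$ to $V$.}
Since $A(v)<n+1$, both $v(\fj)$ and $v(\fb)$ are bounded. Choose $J$ with $v(J)=v(\fj)$. Choose bounded rational numbers $k_i>2v(\fj)+v(\fb)$ with $g^*f_i=e^{2\pi i k_i}f_i$.

Let $L$ be the completion of $\cc(Z)(s_1,\dots,s_c)$ for the Gauss extension of $v$ in which $s_i$ has value $k_i$. Let $g$ act on $s_i$ as on $f_i$. Then this valuation is $g$-twisted. Apply Step 2 to the generic point $\gamma$ of $Z$. The point $\tilde\gamma$ defines an equivariant embedding $\cc(V)\subset L$, because $x'$ and $s$ are algebraically independent. We obtain a $g$-twisted valuation $w$ on $V$ with center $z$, such that
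\[
w(f_i)=k_i,\qquad w(\fb)\geq v(\fb),\qquad w(dx)=v(dx')+\sum k_i-v(J)=A_Z(v)+\sum k_i.
\]

\smallskip
\textit{Step 4: Changing $g$ and returning to $Z$.}
Put $p=(w(x_j))$, and let $\xi\in\Lambda_H$ satisfy~\eqref{eq:box}, for a constant $\kappa$ to be chosen. Set $h=g\exp(\xi)$. Apply Lemma~\ref{lem:push} to the $f_i$, with $K_i=K$, together with eigenfunctions generating $\fb$ if $\fb$ is proper, with $K_i=0$. We obtain an $h$-twisted valuation $w'$ with $w'(f_i)\geq K$, with $w'(\fb)\geq(1-\kappa)v(\fb)$, and with
\begin{equation}\label{eq:cost}
w'(dx)-\sum w'(f_i)-\frac{(1-\kappa)v(\fb)}{q}\leq A'(v)+\kappa\Big(e+\sum k_i+\frac{v(\fb)}q\Big).
\end{equation}
By~\eqref{eq:adj}, the number $w'(\fj)$ is bounded independently of $K$.

Take $K$ large, and choose a new splitting of $x$ with $w'(J)=w'(\fj)$. Apply Step 2 to the generic point of $V$, in the completion of $\cc(V)$ at $w'$, with $s=0$. The resulting point of $Z$ has algebraically independent coordinates $x'$, so it is generic. It defines an $h$-twisted valuation $v'$ on $Z$ with center $z$ and $v'(\fb)\geq(1-\kappa)v(\fb)$. The valuations $v'$ and $w'$ agree on $\cc(x')$ and on $J$. Hence
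\[
A_Z(v')=w'(dx')-w'(J)\leq w'(dx)-\sum w'(f_i).
\]
So $A'(v')$ is at most the right side of~\eqref{eq:cost}. The coefficient of $\kappa$ there is bounded, and we choose $\kappa$ so that $A'(v')\leq A'(v)+\delta/8$. By~\eqref{eq:approx} and the choice of $q$, we get $A(v')\leq A(v)+\delta/2$. Lemma~\ref{lem:lattice} finishes the proof.
\end{proof}

The first half of the next proof is an equivariant form of Kawakita's theorem that minimal log discrepancies on smooth surfaces are computed by weighted blow-ups~\cite{Kaw17}.

\begin{proposition}
Property $(*)$ holds in case {\rm (d)}.
\end{proposition}

\begin{proof}
We have $G\subset GL_2$. Choose $H$-eigencoordinates $x_1,x_2$ which maximize $v(x_1)+v(x_2)$. This is possible because these sums are discrete and at most $A_Z(v)$. Put $p=(v(x_1),v(x_2))$. We write $w_p$ for the monomial valuation with weights $p$, and we claim that $A(w_p)\leq A(v)$.

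Let $Y\to Z$ be the weighted blow-up with coprime weights $(a,b)$ proportional to $p$. Let $F\simeq\mathbb P^1$ be the exceptional curve, and let $\Delta_Y$ be the strict transform of $\Delta_Z$. If $v\neq w_p$, then the center of $v$ is a point $P\in F$ away from the two axes, and
\[
A(v)=A(w_p)+A_{Y,F+\Delta_Y}(v).
\]
By inversion of adjunction, the claim holds if $(\Delta_Y\cdot F)_P\leq1$. Suppose that this fails. The different of $\Delta_Y$ on $F$ has degree less than $2$. So $P$ is fixed by $H$, and $(1-1/a)+(1-1/b)<1$. We may thus assume that $a=1$. Then $P$ is given by $x_2=cx_1^b$ with $c\neq0$, and $x_2-cx_1^b$ is an $H$-eigenfunction of larger value than $x_2$. This contradiction proves the claim.

Apply Lemma~\ref{lem:lattice} with $\kappa=\delta/8$ to the vectors $(1,0)$, $(0,1)$, $-p$ of $\Lambda_H$. Use the coefficients $(sp_1,sp_2,s)$, with $s>0$ so small that all three are at most $\kappa$. The corresponding linear combination is zero. Hence a definite proportion of the classes in $H$ contain a vector $\zeta-tp$ with $0<\zeta_1,\zeta_2,t\leq2\kappa$. For $p'=(1-t)p+\zeta$, the valuation $w_{p'}$ is $\exp(p')$-twisted and dominates $(1-t)w_p$. Therefore
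\[
A(w_{p'})\leq(1-t)A(w_p)+\zeta_1+\zeta_2\leq A(v)+\delta/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(1)]
We prove the bound for every $g$ with $a(g)<m+\delta/2$. By Jordan's theorem, $C_G(g)$ has an abelian subgroup $H$ of index at most $J(e)$. As $g$ is central in $C_G(g)$, we may assume that $g\in H$. By $(*)$, at least $\theta|H|$ elements of $H$ have age less than $m+\delta$. Conjugate elements have the same eigenvalues, so a conjugacy class of $G$ contains at most $e!$ elements of the diagonalizable group $H$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:rho}
|C_G(g)|\leq\rho:=J(e)\,e!\,\theta^{-1}N(1+\epsilon^{-1}).\qedhere
\end{equation}
\end{proof}

\section{Minimal log discrepancy at most one}

In this section, we prove Theorem~\ref{thm:positive}(2) and the positive part of Theorem~\ref{thm:main}. From now on, bounded quantities may also depend on $N$ and $\epsilon$.

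\begin{proof}[Proof of Theorem~\ref{thm:positive}(2)]
Let $E$ compute $m$, and let $v$ be a $g$-twisted extension of $\ord_E$, where $g=g_E$. Thus $A(v)=m\leq1$. Let $B\subset G$ be a normal abelian subgroup of bounded index. By~\eqref{eq:rho}, it suffices to find a subgroup of bounded index which is centralized by $g$, or one which is centralized by $g^2$ while $a(g^2)<m+\delta/2$.

\smallskip
\textit{Cases {\rm (a)} and {\rm (b)}.}
Let $T$ be the big torus in case (a). In case (b), let $T=T_d(B)$, with $d$ as in Proposition~\ref{prop:linear}. Then $T$ acts on the pair, $g$ normalizes $T$, and $G\cap T$ has bounded index in $G$. The valuation $v_0$, obtained by taking $\xi=0$, has center $z$. Lemma~\ref{lem:torus} gives
\[
0<A(v_0)\leq m-\ell/2.
\]
So $\ell\leq1$. If $\ell=0$, then $g$ centralizes $G\cap T$. If $\ell=1$, then $g$ acts on $N_T$ as a reflection, and $g^2$ centralizes $T$. In that case $2v_0$ is $g^2$-twisted, and $a(g^2)\leq2m-1\leq m$.

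\smallskip
\textit{Case {\rm (c)}.}
We keep the notation of Proposition~\ref{prop:lci}, and we reduce to a torus action by truncating the equations. Fix a small $\kappa>0$, and enlarge $q$ so that $|A'-A|\leq\kappa A$. The order $R$ of $g$ is at most $\rho$, and $v$ takes values in $\frac1R\zz$. Let $\fm$ be the maximal ideal of $z$. There is a bounded $d$ with
\begin{equation}\label{eq:trunc}
(d-1)\,v(\fm)>2v(\fj)+v(\fb).
\end{equation}
Let $f_i^\circ$ be the Taylor polynomial of $f_i$ modulo $\fm^d$. Let $\fj^\circ$ be the ideal of maximal minors of $\partial f^\circ/\partial x$, and let $\fb^\circ=\fb+\fm^d$. The torus $T=T_d(B)$ preserves the span of the $f_i^\circ$ and the ideals $\fm$, $\fj^\circ$, $\fb^\circ$.

By~\eqref{eq:trunc}, Hensel's lemma moves the generic point of $Z$, inside the completion at $v$, to the generic point of an $n$-dimensional component $W$ of $\{f^\circ=0\}$. This gives a $g$-twisted valuation $v^\circ$ on $W$. Its values on $\fm$, $\fj^\circ$, $\fb^\circ$ and on the residue form $dx'/J^\circ$ equal the values of $v$ on $\fm$, $\fj$, $\fb$ and $dx'/J$. In the same way, any valuation on $W$ with these values on the three ideals can be moved back to $Z$. The four values are preserved, and so is the property of being twisted.

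The connected group $T$ preserves $W$. Let $\overline T$ be its image in ${\rm Aut}(W)$. If $h\in B\cap T$ acts trivially on $W$, then moving the generic point of $W$ back in $h$-eigencoordinates gives a generic point of $Z$ fixed by $h$. So $B\cap T$ embeds in $\overline T$.

The residue form is a $\overline T$-eigenvector, and $(v^\circ)_0$ agrees with $v^\circ$ on $T$-stable ideals. Apply Lemma~\ref{lem:torus} on $W$, and move $(v^\circ)_0$ back. We obtain a valuation $v'$ on $Z$ with center $z$ and values in $\frac1R\zz$, such that $A'(v')\leq A'(v)-\ell/2$. Here $\ell$ is computed on $\overline T$. Since $Rv'$ is $1$-twisted, $A(v')\geq m/R$. Thus
\[
(1-\kappa)\epsilon/\rho\leq(1-\kappa)A(v')\leq(1+\kappa)m-\ell/2.
\]
For $\kappa$ small in terms of $\epsilon$, $\rho$ and $\delta$, this forces $\ell\leq1$. If $\ell=0$, then $g$ centralizes $B\cap T$. If $\ell=1$, then $g^2$ centralizes $B\cap T$, the valuation $2v'$ is $g^2$-twisted, and
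\[
a(g^2)\leq\frac{2(1+\kappa)m-1}{1-\kappa}<m+\frac\delta2.
\]

\smallskip
\textit{Case {\rm (d)}.}
Let $r$ be the index in $B$ of its subgroup of scalar matrices. We may assume that $r>4/\delta$ and that $g$ does not centralize $B$. Then $g$ exchanges the two eigenlines of $B$. So $g$ has trace zero, and $g^2$ is central in $G$.

Choose $g$-eigencoordinates with $\mu:=v(x_1)<v(x_2)$. Then $v(x_2/x_1)\geq1/2$. Let $Y\to Z$ be the blow-up of $z$, with exceptional curve $F$ of log discrepancy $a_F$. The center $P\in F$ of $v$ has a $B$-orbit of size $r$, and $\Delta_Y\cdot F<2$. Hence $(\Delta_Y\cdot F)_P\leq2/r$. By inversion of adjunction, $F+\Delta_Y+(1-2/r)\{x_2/x_1=0\}$ is log canonical at $P$. Therefore
\[
m\geq\mu a_F+\tfrac12(1-2/r).
\]
The valuation $2\mu\ord_F$ is $g^2$-twisted, so $a(g^2)\leq2m-1+2/r<m+\delta/2$.
\end{proof}

\begin{proposition}\label{prop:surface}
Conjecture~\ref{conj:old} holds for $n\leq2$.
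\end{proposition}

\begin{proof}
For $n=1$, the group has order at most $\epsilon^{-1}$. For $n=2$, the universal cover has simply connected link, so it is smooth by~\cite{Mum61}. If $m\leq1$, we apply Theorem~\ref{thm:positive}(2). If $m>1$, then $X$ is smooth at $x$ and ${\rm mult}_x\Delta<1$. In this case, the components of coefficient at least $1/2$ form at most one smooth branch. So the group is cyclic, and Theorem~\ref{thm:positive}(1) applies.
\end{proof}

\section{Examples}

In this section, we construct the counterexamples in Theorem~\ref{thm:main}. For $r\geq3$, let $G\subset SL_2$ be the binary dihedral group of order $4r$. Let $B$ be its cyclic subgroup of order $2r$, and let $\chi\colon G\to\{\pm1\}$ be the character with kernel $B$. The set $G\setminus B$ consists of two conjugacy classes, and its elements have eigenvalues $\pm i$. The group $G$ acts freely on $\af^2\setminus\{0\}$.

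\begin{example}\label{ex:quot}
Let $n\geq3$, and let $G$ act on $Z=\af^2\times\af^{n-2}$, through $\chi$ on the second factor. The action is free outside a subspace of codimension two, so $\preg(Z/G;x)=G$. For a rational number $0\leq\beta<1$, let $\Delta_Z=\beta\{x_n=0\}$. The regional fundamental group of the quotient pair surjects onto $G$.

Let $v$ be $g$-twisted with center the origin. In eigencoordinates for $g$,
\[
A(v)=\sum_j v(x_j)-\beta v(x_n)+v(d\log x_1\wedge\dots\wedge d\log x_n).
\]
The last term is a non-negative integer, because the form is $g$-invariant. It vanishes exactly when $v$ is monomial. The function $x_1x_2$ is $g$-invariant, so $v(x_1)+v(x_2)\geq1$.

If $g\in B$, then $v(x_j)\geq1$ for $j\geq3$, and $A(v)\geq n-1-\beta$. If $g\notin B$, then the monomial valuation with weights $(\frac14,\frac34,\frac12,\dots,\frac12)$ has log discrepancy $(n-\beta)/2$. Every other $g$-twisted valuation has log discrepancy larger by at least $1-\beta$.

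Hence $m=(n-\beta)/2$, and $m$ is computed by exactly two divisors, one for each conjugacy class in $G\setminus B$. Every other divisor with center $x$ has log discrepancy at least
\[
m+\min\{1-\beta,\;m-1-\beta/2\}.
\]
For $\beta=0$, the gap is $1/2$ when $n=3$, and it is $1$ when $n\geq4$.

For $n=3$ and general $\beta$, the gap can be improved. Indeed, the bound for $g\in B$ is $2-\beta=m+(m-1)$, and the bound for the other valuations with $g\notin B$ is $m+2(m-1)$. So the gap is $m-1$, where $m=(3-\beta)/2$ is any rational number in $(1,3/2]$.
\end{example}

\begin{example}\label{ex:terminal}
Let
\[
Z=\{u^2=x_1y_2-x_2y_1\}\subset\af^5.
\]
Let $G$ act in the standard way on $(x_1,y_1)$ and on $(x_2,y_2)$, and by $\chi$ on $u$. A point of $Z$ with non-trivial stabilizer has $x_i=y_i=0$, so it is the origin. The link of the ordinary double point $Z$ is simply connected. Thus $X=Z/G$ is an isolated $4$-fold singularity with $\preg(X;x)=G$.

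Let $v$ be $g$-twisted with center the origin. Diagonalize $g$ inside $SL_2$, which does not change the equation. The canonical sheaf of $Z$ is generated by
\[
u\,x_1y_2\;d\log u\wedge d\log x_1\wedge d\log y_2\wedge d\log x_2.
\]
The function $x_1y_2$ and the logarithmic form are $g$-invariant. Hence $A(v)\in v(u)+\zz_{>0}$. If $g\in B$, this gives $A(v)\geq2$.

Let $g\notin B$, with eigenvalue $i$ on $x_1$ and $x_2$. Then $A(v)\geq3/2$. If $A(v)<2$, then $v$ is monomial in $u,x_1,y_2,x_2$, with $v(u)=\frac12$, $v(x_1)=\frac14$ and $v(y_2)=\frac34$. By the symmetry of the two indices, $v(x_2)=\frac14$. Conversely, this monomial valuation has $v(y_1)=\frac34$, so it is centered at the origin, and it is $g$-twisted. We conclude that $m=3/2$, that $X$ is terminal, and that exactly two divisors over $x$ have log discrepancy less than $2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
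Combine Proposition~\ref{prop:surface} with Examples~\ref{ex:quot} and~\ref{ex:terminal}, letting $r$ tend to infinity.
\end{proof}

\begin{remark}\label{rem:gap}
The argument for quotient singularities in~\cite{Mor21} divides $\af^n$ by the subgroup which acts trivially on all the divisors lying over $E$. It then asserts that this quotient has the same minimal log discrepancy as $X$. In Example~\ref{ex:quot} with $n=3$ and $\beta=0$, that subgroup is $\{\pm1\}\subset SL_2$. The quotient has minimal log discrepancy $2$, while $m=3/2$. In all the examples above, $C_G(g_E)$ has order $4$.
\end{remark}

\begin{example}\label{ex:linear}
The cyclic quotient $\frac1r(1,-1)$ has type $(2,r-1,\frac12,\frac12)$, and $\frac1r(1,1)$ has type $(2,1,\frac1r,\frac12)$. Both have cyclic regional fundamental group of order $r$. So the bound in Theorem~\ref{thm:positive}(1) must grow at least linearly in $N$ and in $\epsilon^{-1}$.
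\end{example}

\end{document}
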